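# Beurling number systems below the square-root barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a discretization method for Beurling number systems that controls the integers up to an error $O(x^\varepsilon)$. Earlier methods stop at $O(x^{1/2+\varepsilon})$. We deduce that $[\alpha,\beta]$-systems exist for all $\beta<1/2<\alpha$. We show that the de la Vallée Poussin error term and the convexity bound remain optimal when $N(x)=x+O(x^\varepsilon)$, and that among such systems the Lindelöf hypothesis does not imply a quasi-Riemann hypothesis. We also construct a system satisfying the Riemann hypothesis with $N(x)=x+o(\sqrt x)$. All theorems are unconditional.

## 1. Introduction

A *Beurling system* is an unbounded sequence of real "primes" $1<p_1\le p_2\le\cdots$. Its "integers" are their formal products. Let $N(x)$ count the integers up to $x$, and put
$$\psi(x)=\sum_{p^r\le x}\log p,\qquad \zeta(s)=\prod_p(1-p^{-s})^{-1},\qquad s=\sigma+it.$$
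If $N(x)=Ax+O(x^\theta)$ with $A>0$ and $\theta<1$, then $\zeta$ continues meromorphically to $\sigma>\theta$. There the Lindelöf function
$$\mu(\sigma)=\limsup_{t\to\infty}\frac{\log|\zeta(\sigma+it)|}{\log t}$$
is convex. Following Hilberdink [H], we speak of an *$[\alpha,\beta]$-system* if
$$\alpha=\limsup_{x\to\infty}\frac{\log|\psi(x)-x|}{\log x},\qquad \beta=\limsup_{x\to\infty}\frac{\log|N(x)-Ax|}{\log x}.$$
A basic question of the subject is what an Euler product and very regular integers imply about $\zeta$ and the primes.

### Previous results

Landau showed that $\beta<1$ implies a zero-free region $\sigma>1-c/\log t$, and that $\psi(x)-x\ll xe^{-c\sqrt{\log x}}$. Diamond, Montgomery and Vorhauer [DMV] proved that both conclusions are optimal under the hypothesis $N(x)=Ax+O(x^\theta)$, provided $\theta>1/2$. Their random construction was refined in [Z], [BV] and [B], always with integer error at least $x^{1/2+o(1)}$.

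Hilberdink [H] proved that $\max(\alpha,\beta)\ge1/2$. Broucke, Debruyne and Révész [BDR] conjectured that this is the only restriction, and proved this for $\beta\ge1/2$. For $\beta<1/2$ they assumed the classical Riemann hypothesis (RH). Under it they obtained the segment $\alpha=1/2$ and the region $1/2<\alpha<2/3$, $\beta\ge2\alpha/(\alpha+2)$.

The known systems with $\beta<1/2$ come from arithmetic ones. The preprint [O] gives the Riemann zeta function the zero-free half-plane $\sigma>7/8$. This makes the ordinary primes an $[\alpha,0]$-system for an undetermined $\alpha\le7/8$. Pavlenkov's system [P] has $N(x)=x+o(\log x)$, but it is a sparse modification of the ordinary primes, with the same zeros in $\sigma>0$.

In their study of the Lindelöf hypothesis for general sequences, Broucke and Weishäupl [BW, §3] point out that no system is known unconditionally to satisfy both RH and $N(x)=Ax+O(x^{1/2})$.

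### New results

**Theorem 1.** *For all $1/2<\alpha\le1$ and $0\le\beta<1/2$ there is an $[\alpha,\beta]$-system. It can be chosen with $A=1$ and $\mu(1/2)=0$.*

Together with [BDR], this proves their conjecture apart from the boundary segment $\alpha=1/2$, $\beta<1/2$. It proves the whole conjecture under the classical RH. We do not obtain that segment unconditionally.

**Theorem 2.** *For each $\kappa\in[0,1]$ there is a system with*
$$N(x)=x+O_\varepsilon(x^\varepsilon)\quad\text{for every }\varepsilon>0,$$
*such that $\zeta$ has zeros with real parts tending to $1$, and $\mu(\sigma)=\kappa(1-\sigma)$ for $1/2\le\sigma\le1$.*

*When $\kappa=1$, moreover, $\zeta$ has infinitely many zeros on the curve $\sigma=1-4/\log t$, we have $\mu(\sigma)=1-\sigma$ for all $0<\sigma\le1$, and*
$$\psi(x)-x=\Omega\big(xe^{-7\sqrt{\log x}}\big).$$

Thus Landau's theorem is optimal, up to the constant $c$, for every $\theta>0$.

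By [BW, Theorem 5.1], $\mu(1/2)=0$ is equivalent here to the Lindelöf hypothesis of Gonek, Graham and Lee for the sequence of integers. For $\kappa=1$ this hypothesis fails as badly as convexity allows. For $\kappa=0$ it holds, although no half-plane $\sigma>1-c$ is free of zeros.

The next result supplies the example missing in [BW].

**Theorem 3.** *There is a system with $\psi(x)=x+O_\varepsilon(x^{1/2+\varepsilon})$ for every $\varepsilon>0$ and*
$$N(x)=x+O\big(x^{1/2}e^{-\frac19\sqrt{\log x}}\big).$$

As in [DMV], we choose the primes at random. The new ingredient is feedback: the intensity of the primes depends on the earlier primes. It is adjusted so that each fluctuation of the integers near $x$ is cancelled within a distance $x^{o(1)}$. The adjustment has an exact formula. A moment inequality for random Euler products (§3) shows that it is small enough to keep the intensity nonnegative.

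## 2. The discretization theorem

We use the variable $u=\log x$. Measures are locally finite and live on $[0,\infty)$. A function is identified with the measure of which it is the density. We write $*$ for additive convolution, and
$$G[u]=G([0,u]),\qquad \widehat G(s)=\int e^{-su}\,dG(u),\qquad \exp^*G=\sum_{j\ge0}\frac{G^{*j}}{j!}.$$
A system is encoded by
$$\pi=\sum_p\delta_{\log p},\qquad \Pi=\sum_p\sum_{r\ge1}\frac{\delta_{r\log p}}r,\qquad \mathsf N=\exp^*\Pi .$$
Then $\mathsf N[u]=N(e^u)$ and $\widehat{\mathsf N}=\zeta$.

**Theorem 4.** *Let $\lambda_0$ be a real, locally bounded Borel function on $[0,\infty)$ that is positive and $\asymp e^u/u$ for large $u$. Put*
$$\zeta_0=\exp\widehat{\lambda_0},\qquad \psi_0(x)=\int_0^{\log x}u\lambda_0(u)\,du.$$
*Let $1/2<\sigma_0<1$, and let $2\le\gamma_1<\gamma_2<\cdots$ satisfy $\log\gamma_{j+1}/\log\gamma_j\to\infty$. Then there is a Beurling system for which $G=\exp^*(\Pi-\lambda_0)$ and $F=\widehat G=\zeta/\zeta_0$ have the following properties.*

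(a) *For every $\varepsilon>0$, uniformly for $u\ge0$ and $t\in\{0,\gamma_1,\gamma_2,\dots\}$,*
$$\int_{[0,u]}e^{-itv}\,dG(v)\ll_\varepsilon\big((1+t)e^u\big)^\varepsilon .$$
*In particular, $F$ is holomorphic for $\sigma>0$, and $F(s)\ll_\varepsilon|s|$ for $\sigma\ge\varepsilon$.*

(b) *$F$ has no zeros in $\sigma\ge\sigma_0$, and $\psi(x)=\psi_0(x)+O(x^{\sigma_0})$.*

(c) *For each $\sigma>1/2$, we have $\log|F(\sigma+it)|=o(\log|t|)$ as $|t|\to\infty$.*

## 3. A moment inequality for random Euler products

Let $\mathcal X$ be a Poisson random measure on $[1,\infty)\times(0,\infty)$ with Lebesgue intensity. Regard the first coordinate as time, and use the natural completed filtration. Let $\lambda$ be any predictable process with
$$0\le\lambda(w)\le\Lambda(w):=Be^w/w\qquad(w\ge1),$$
where $B$ is a constant. Define
$$\pi(dw)=\mathcal X\big(dw\times(0,\lambda(w)]\big),\qquad \xi=\pi-\lambda .$$
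All of these vanish on $[0,1)$. This is the standard construction of a point process with intensity $\lambda$. Almost surely, $\widehat\pi(\sigma)<\infty$ for all $\sigma>1$.

We write $\|\cdot\|_q$ for the norm in $L^q(\mathbb P)$. We use the Novikov–Bichteler–Jacod inequality [MR, Theorem 3.2]. If $q\ge2$, $I$ is a bounded interval, and $Y$ is a predictable process with values in a separable Hilbert space, then
$$\Big\|\int_IY\,d\xi\Big\|_q\ll_q\Big\|\Big(\int_I|Y_w|^2\Lambda\,dw\Big)^{1/2}\Big\|_q+\Big(\int_I\|Y_w\|_q^q\,\Lambda\,dw\Big)^{1/q}.\tag{1}$$

For integers $r\ge1$ and real $w\ge1$, let $J_{r,w}$ be a deterministic signed measure on $[0,\infty)^2$, depending measurably on $w$. Assume that there are positive measures $\varpi_n$ on $[0,\infty)$, of mass at most $3$, such that
$$\int g(a+b)\,d|J_{r,w}|(a,b)\le\int g(rw+c)\,d\varpi_{\lfloor w\rfloor}(c)\tag{2}$$
for all Borel $g\ge0$. Put $J_w=\sum_{r\ge1}J_{r,w}$ and
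$$M_v=\exp^*\Big(-\int_1^vJ_{1,w}\lambda(w)\,dw\Big)*\prod_{w\in\pi,\ w\le v}(\delta_0+J_w).$$
The product is a convolution product over the atoms of $\pi$. On the triangle $a+b\le U$, the measure $M_v$ is the same for all $v\ge U$. This defines a measure $M=M_\infty$.

**Proposition 5.** *Let $q\ge2$ and $U\ge1$. Let $f$ be a deterministic bounded Borel function that vanishes for $a+b>U$, and suppose $|f(a,b)|\le g(a+b)$. Then*
$$\Big\|\int f\,dM\Big\|_q\ll U^C\bigg(\sup_{y\ge0}e^{y/q}g(y)+\Big(\int_0^\infty g(y)^2e^y\,dy\Big)^{1/2}\bigg).$$
*The exponent $C$ and the implied constant depend only on $q$ and $B$.*

*Proof.* Let $\vartheta\in(0,1)$ be a small constant, to be chosen in terms of $q$ and $B$. Put
$$|g|_2=\Big(\int_0^\infty g^2e^y\,dy\Big)^{1/2},\qquad \mathcal N(g)=\vartheta\sup_ye^{y/q}g(y)+|g|_2 .$$
Then
$$\mathcal N\big(g(\cdot+c)\big)\le e^{-c/q}\mathcal N(g)\qquad(c\ge0).\tag{3}$$

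We prove a vector-valued statement. A *test family up to time $v$* consists of the following deterministic data:

- a finite Borel measure $\nu$ on some $\mathbb R^d$;
- a Borel map $\tau:\mathbb R^d\to[1,v]$;
- a bounded Borel function $(z,a,b)\mapsto f_z(a,b)$ that vanishes for $a+b>U$.

A *majorant* of the family is a Borel function $g$ with $\|f_\cdot(a,b)\|_{L^2(\nu)}\le g(a+b)$. Write $\langle M,f\rangle=\int f\,dM$. For $1\le v\le U$, let $\Gamma(v)$ be the least constant such that
$$\Big\|\Big(\int|\langle M_{\tau(z)},f_z\rangle|^2\,d\nu(z)\Big)^{1/2}\Big\|_q\le\Gamma(v)\,\mathcal N(g)\tag{4}$$
for all such families and majorants.

Since $M_1=\delta_0$, we have $\Gamma(1)\le1/\vartheta$. Also $\Gamma(v)$ is finite. Indeed, all the measures $|M_v|$ with $v\le U$ are dominated by a single positive measure, whose mass on the triangle is $O_U\big((1+3U)^{\pi[U]}\big)$. This mass has all moments, because $\pi[U]$ is dominated by a Poisson variable. Minkowski's inequality then gives (4) with a finite constant.

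Let $I=(v,v']\subset[1,U]$ satisfy $\log(v'/v)\le\vartheta^2$. We claim that
$$\Gamma(v')\le\Gamma(v)+O_{q,B}(\vartheta^{2/q})\,\Gamma(v').\tag{5}$$

Put $Q_w=\sum_{r\ge2}J_{r,w}$. The chain rule, applied pathwise to Laplace transforms, gives
$$dM_w=M_{w-}*J_w\,d\xi(w)+M_w*Q_w\,\lambda(w)\,dw .$$
For a measure $J$, write $Jf=\int f(\cdot+\mathbf c)\,dJ(\mathbf c)$. For a test family up to time $v'$ with majorant $g$, we get
$$\begin{aligned}\langle M_{\tau(z)},f_z\rangle=\langle M_{\min(\tau(z),v)},f_z\rangle&+\int_I1_{w\le\tau(z)}\langle M_{w-},J_wf_z\rangle\,d\xi(w)\\&+\int_I1_{w\le\tau(z)}\langle M_w,Q_wf_z\rangle\lambda(w)\,dw .\end{aligned}$$
The first term contributes at most $\Gamma(v)\mathcal N(g)$ to the left side of (4). To the second we apply (1), with values in $L^2(\nu)$. To the third we apply Cauchy–Schwarz, using $\int_Ie^{-w}\Lambda\,dw\le B\vartheta^2$. These two terms contribute $O(T_1+T_2+T_3)$, where, with $|\cdot|$ denoting the norm of $L^2(\nu)$,
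$$T_1=\Big\|\Big(\int_I|\langle M_w,J_wf\rangle|^2\Lambda\,dw\Big)^{1/2}\Big\|_q,\qquad T_2=\Big\|\Big(\int_I|\langle M_w,Q_wf\rangle|^2e^w\Lambda\,dw\Big)^{1/2}\Big\|_q,$$
$$T_3=\Big(\int_I\|\langle M_w,J_wf\rangle\|_q^q\,\Lambda\,dw\Big)^{1/q}.$$

By (2), for fixed $w$ the family $J_{r,w}f_z$ has the majorant
$$g_{r,w}(y)=\int g(y+rw+c)\,d\varpi_{\lfloor w\rfloor}(c).$$
By (3), $\mathcal N(\sum_rg_{r,w})\ll e^{-w/q}\mathcal N(g)$. Hence
$$T_3\ll\Gamma(v')\mathcal N(g)\Big(\int_Ie^{-w}\Lambda\,dw\Big)^{1/q}\ll\vartheta^{2/q}\,\Gamma(v')\mathcal N(g).$$

Each of $T_1$ and $T_2$ is itself the left side of (4) for a test family up to time $v'$, indexed by $(z,w)$ and with $\tau(z,w)=w$. We have $\Lambda(w)\ll e^{-r}e^{rw}/w$ for $r\ge1$, and $e^w\Lambda(w)\ll e^{-r}e^{rw}/w$ for $r\ge2$. So both families have a majorant $O(\sum_re^{-r/2}S_r)$, where
$$S_r(y)^2=\int_Ig_{r,w}(y)^2e^{rw}\frac{dw}w\le3\int_I\int g(y+rw+c)^2e^{rw+c}\,d\varpi_{\lfloor w\rfloor}(c)\frac{dw}w .$$
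Integrating against $e^y\,dy$ gives $|S_r|_2\le3\vartheta|g|_2$. Integrating first in $w$, over each $I\cap[n,n+1)$, gives
$$S_r(y)^2\le9e^{-y}|g|_2^2\sum_{\lfloor v\rfloor\le n\le v'}\frac1n\ll e^{-y}|g|_2^2 .$$
Thus $\mathcal N(S_r)\ll\vartheta|g|_2$, and so $T_1+T_2\ll\vartheta\,\Gamma(v')\mathcal N(g)$. This proves (5).

For small $\vartheta$, (5) gives $\Gamma(v')\le2\Gamma(v)$. At most $1+\vartheta^{-2}\log U$ such intervals are needed to cover $(1,U]$. Hence $\Gamma(U)\le2\vartheta^{-1}U^{1/\vartheta^2}$. Taking $\nu$ to be a point mass finishes the proof. ∎

Our main example is the following. Regard the atoms of $\pi$ as logarithms of primes, and put
$$E=\exp^*(\Pi-\lambda),\qquad E^{-1}=\exp^*(\lambda-\Pi).$$
Then $E\otimes E^{-1}$ is the measure $M$ belonging to
$$J_{r,w}=\delta_{(rw,0)}-\delta_{((r-1)w,\,w)},\qquad\varpi_n=2\delta_0 .$$
So Proposition 5 applies to $\iint f\,dE\,dE^{-1}$. Since $E^{-1}(\{0\})=E(\{0\})=1$, it also applies to integrals against $E$ or $E^{-1}$ alone.

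We shall also use the elementary inequality
$$\sup_{[m,m+1]}|Y|^q\le\int_m^{m+1}\big(|Y|^q+q|Y|^{q-1}|Y'|\big)\,du\qquad(Y\in C^1).\tag{6}$$

## 4. Proof of Theorem 4

Changing $\lambda_0$ on a bounded interval convolves $G$ with a finite measure. It multiplies $F$ by a factor $e^{O(1)}$ in $\sigma\ge0$, and it changes $\psi_0$ by $O(1)$. None of this affects (a)–(c). We may therefore assume that $\lambda_0=0$ on $[0,1)$ and $\lambda_0\asymp e^u/u$ on $[1,\infty)$. Fix $B$ with $2\lambda_0\le\Lambda$.

### Step 1. The feedback

Let $n_0$ be a large integer. For $n\ge n_0$, let $H_n\ge1$ be nondecreasing, and suppose that $h_n=H_ne^{-n}$ is nonincreasing and at most $1/6$. We choose $H_n$ in Step 2.

Fix a smooth probability density $\phi$ supported in $[1,2]$, and put $\phi_n(v)=h_n^{-1}\phi(v/h_n)$. Let $\omega_n$ be the least $\gamma_j$ with $\gamma_j^2\ge e^n$. Set $k_n=0$ for $n<n_0$. For $n\ge n_0$, define $k_n$ by
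$$\delta_0-k_n=(\delta_0-\phi_n)*(\delta_0-e^{i\omega_nv}\phi_n)*(\delta_0-e^{-i\omega_nv}\phi_n).$$
Then $k_n$ is real, is supported in $[h_n,6h_n]$, and satisfies $\int|k_n|\le7$. It is a sum of seven terms $\pm e^{i\omega v}\tilde k(v)$, where $\omega$ is real and $\tilde k$ is the convolution of $\phi_n$ with a measure of total variation at most $1$. Consequently, for $n\ge n_0$,
$$\tilde k\ll h_n^{-1},\qquad \tilde k'\ll h_n^{-2}.\tag{7}$$
The product formula also gives
$$|1-\widehat{k_n}(it)|\le8|t|h_n,\qquad \widehat{k_n}(i\omega_n)=1 .\tag{8}$$

Define an operator on measures by
$$K\nu=\sum_nk_n*\big(\nu|_{[n,n+1)}\big).$$
With $E=\exp^*(\Pi-\lambda)$ as above, put
$$R=E^{-1}*KE,\qquad \eta=-\sum_{j\ge1}\frac{R^{*j}}j,\qquad G=E-KE .$$
The functions $R$ and $\eta$ are continuous and vanish on $[0,n_0]$, and the series is locally finite. We prescribe the intensity by
$$\lambda(u)=\begin{cases}\lambda_0(u)+\eta(u)&\text{if }|\eta(u)|\le\lambda_0(u),\\ \lambda_0(u)&\text{otherwise.}\end{cases}\tag{9}$$

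This is not circular. For $u\le m+1$ and $m\ge n_0$, the value $\eta(u)$ depends only on the restrictions of $\pi$ and $\lambda$ to $[0,u-h_m]$. So (9) defines $\lambda$ and $\pi$ recursively, in finitely many steps on each bounded interval. The process $\eta$ is continuous and adapted, so $\lambda$ is predictable. Also $0\le\lambda\le\Lambda$.

Let $\mathcal G$ be the event that $|\eta|\le\lambda_0$ everywhere. On $\mathcal G$ we have the exact identity
$$\exp^*(\Pi-\lambda_0)=E*\exp^*\eta=E*(\delta_0-R)=E-KE .\tag{10}$$
Thus on $\mathcal G$ our $G$ is the measure in Theorem 4. All moments below are taken over the whole probability space.

### Step 2. The feedback is small

Let $m\ge n_0$. On $[m,m+1]$, the function $R$ is a sum of at most $7m$ terms $\pm e^{i\omega u}Y(u)$, where
$$Y(u)=\iint1_{[n,n+1)}(a)\,e^{-i\omega(a+b)}\,\tilde k(u-a-b)\,dE(a)\,dE^{-1}(b),\qquad n_0\le n\le m .$$
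By (7), Proposition 5 applies with $g\ll h_n^{-1}1_{[u-6h_n,u]}$. Since $h_n\ge h_m$, it gives
$$\|Y(u)\|_q\ll m^C\big(e^{m/q}h_m^{-1}+e^{m/2}h_m^{-1/2}\big)\ll m^Ce^{m+m/q}H_m^{-1/2}.$$
The same bound holds for $Y'(u)$ with an extra factor $h_n^{-1}\le e^m$. By (6) and Hölder's inequality,
$$\mathbb E\sup_{[m,m+1]}|R|\le C_q\,e^{m+3m/q}H_m^{-1/2}.\tag{11}$$
Here $C_q\ge1$ depends only on $q$, $B$ and $\phi$. In particular it is independent of $n_0$ and of $(H_n)$. We may therefore choose
$$H_m=m^8\Big(\inf_{q\ge12}C_qe^{3m/q}\Big)^2 .$$
Then $H_m=e^{o(m)}$. For $m\ge16$ we have $1\le H_{m+1}/H_m\le(1+1/m)^8e^{1/2}<e$. So the requirements of Step 1 hold when $n_0$ is large.

Put $\|R\|_*=\sup_u(1+u)^2e^{-u}|R(u)|$. By (11),
$$\mathbb E\|R\|_*\le\sum_{m\ge n_0}(m+2)^2m^{-4}\ll1/n_0 .$$
Since $\int_0^u(1+v)^{-2}(1+u-v)^{-2}\,dv\le8(1+u)^{-2}$, we have $\|R^{*j}\|_*\le8^{j-1}\|R\|_*^j$. Thus $\|R\|_*\le1/16$ implies $|\eta(u)|\le e^u(1+u)^{-2}$. For large $n_0$, this is at most $\lambda_0(u)$ on $[n_0,\infty)$. Hence
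$$\mathbb P(\mathcal G)=1-O(1/n_0).\tag{12}$$

### Step 3. Proof of (a)

In this step constants may depend on $n_0$. Put $G_t(u)=\int_{[0,u]}e^{-itv}\,dG(v)$. Then $G_t(u)=\int_{[0,u]}f\,dE$, where
$$f(a)=e^{-ita}\Big(1-\int_0^{u-a}k_n(v)e^{-itv}\,dv\Big),\qquad n=\lfloor a\rfloor .$$
We have $|f|\le8$. We now estimate $\int_0^u|f|^2e^a\,da$.

The range $a<n_0$ contributes $O(1)$. The range $a>u-6h_n$ involves at most two values of $n$, each contributing $O(H_n)$. For all other $a$ we have $|f(a)|=|1-\widehat{k_n}(it)|$, which vanishes if $t=0$. If $t=\gamma_j$, put $\gamma_0=0$ and use (8):

- the $n$ with $e^n\le\gamma_{j-1}^2$ contribute $O(\gamma_{j-1}^2)$;
- the $n$ with $\gamma_{j-1}^2<e^n\le\gamma_j^2$ contribute nothing, since $\omega_n=\gamma_j$;
- the $n\le u$ with $e^n>\gamma_j^2$ contribute $\ll\sum\gamma_j^2H_n^2e^{-n}\ll H_{\lfloor u\rfloor}^2$.

Recall that $\gamma_{j-1}=\gamma_j^{o(1)}$ and $H_n=e^{o(n)}$. Proposition 5 now gives, for every $q\ge2$,
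$$\|G_t(u)\|_q\ll_q\big((1+t)e^u\big)^{2/q}\qquad(t\in\{0,\gamma_1,\gamma_2,\dots\}).$$
Let $u_l=\frac12\log l$ for $l\ge1$. By Markov's inequality,
$$\mathbb P\Big(|G_t(u_l)|>\big((1+t)e^{u_l}\big)^{6/q}\Big)\ll_q(1+t)^{-4}l^{-2}.$$
This is summable over $l$ and $t$. Apply Borel–Cantelli for each integer $q\ge2$. Almost surely, (a) holds at the points $u_l$ for every $\varepsilon$.

To fill the gaps, work on $\mathcal G$, where $G=\mathsf N*\exp^*(-\lambda_0)$. The function $e^{-2v}\lambda_0(v)$ is bounded and integrable, so $\exp^*(-\lambda_0)=\delta_0+O(e^{2v})\,dv$. Since $\zeta(2)<\infty$, it follows that $G=\mathsf N+O(e^{2v})\,dv$. As $\mathsf N\ge0$, we get
$$|G|\big((u_l,u_{l+1}]\big)\le G[u_{l+1}]-G[u_l]+O(1)\ll_\varepsilon e^{\varepsilon u_l}.$$
So (a) holds for all $u$, almost surely on $\mathcal G$. The assertions about $F$ follow from $F(s)=s\int_0^\infty G[u]e^{-su}\,du$.

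### Step 4. Zeros

For $0<\varepsilon<1/4$, let $S_\varepsilon$ be the strip $1/2+\varepsilon<\sigma<3$, and take $q=2/\varepsilon$. Define entire functions
$$X_n(s)=\int_{[n,n+1)}e^{-sa}\,dE(a),\qquad P_m(s)=\int_{[m,m+1)}e^{-sb}\,dE^{-1}(b).$$
Proposition 5 gives, uniformly in $s\in S_\varepsilon$ and in $n_0$,
$$\|P_m(s)\|_q\ll(m+1)^Ce^{-\varepsilon m},\qquad\|X_n(s)P_m(s)\|_q\ll(n+m+2)^Ce^{-\varepsilon(n+m)}.$$
By the first bound and the mean value property, $P=\sum_mP_m$ almost surely converges locally uniformly in $S_\varepsilon$.

By Plancherel's theorem and $|\widehat{k_n}|\le7$, we have $\iint_{S_\varepsilon}|\widehat{k_n}|^q\,d\sigma\,dt\ll h_n^{-1}\le e^n$. Therefore
$$\mathbb E\sum_{n\ge n_0}\sum_{m\ge0}\big\|\widehat{k_n}X_nP_m\big\|_{L^q(S_\varepsilon)}\ll_\varepsilon\sum_{n\ge n_0}\sum_{m\ge0}(n+m+2)^Ce^{-\varepsilon(n+m)/2}.\tag{13}$$
The right side is finite and tends to $0$ as $n_0\to\infty$. So, almost surely, $T=\sum_{n,m}\widehat{k_n}X_nP_m$ is holomorphic in $S_\varepsilon$ and belongs to $L^q(S_\varepsilon)$.

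For $1/2+2\varepsilon\le\sigma\le2$, the value $|T(s)|$ is bounded by a constant times the $L^q$ norm of $T$ on the disc of radius $\varepsilon$ about $s$. Hence $T(s)\to0$ as $|t|\to\infty$, uniformly in this range.

For $1<\sigma<3$ all the transforms converge absolutely, and $P=1/\widehat E$ and $T=\widehat R$. By (10) and analytic continuation, almost surely on $\mathcal G$,
$$F(s)P(s)=1-T(s)\qquad(s\in S_\varepsilon).$$
Also $F=\exp(\widehat\Pi-\widehat{\lambda_0})\ne0$ for $\sigma>1$. Let $\varepsilon\to0$ along a sequence. Almost surely on $\mathcal G$, the function $F$ has only finitely many zeros in each half-plane $\sigma\ge\sigma'>1/2$.

Now fix $\varepsilon$ with $\sigma_1:=1/2+2\varepsilon<\sigma_0$. By (12) and (13), for large $n_0$ there is positive probability that $\mathcal G$ holds and that $|T|<1$ on $\sigma_1\le\sigma\le2$. Fix such an outcome for which the preceding almost sure statements also hold. Then $F$ has no zeros in $\sigma\ge\sigma_1$.

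### Step 5. Proof of (b) and (c)

For (c) we use Littlewood's argument [T, §14.2]. Fix a small $\varepsilon>0$. For large $|t|$, the function $F$ is zero-free and $O(|t|)$ on the disc of radius $5/2-\varepsilon$ about $3+it$. On the concentric disc of radius $1$ we have $\log F=O(1)$. By Borel–Carathéodory, $\log F\ll\log|t|$ on the disc of radius $5/2-2\varepsilon$. The three circles theorem then gives $\log F\ll(\log|t|)^c$, with $c<1$, on the disc of radius $5/2-3\varepsilon$. This proves (c).

For (b), fix $\sigma_2\in(\sigma_1,\sigma_0)$. Borel–Carathéodory likewise gives $F'/F\ll\log(|t|+2)$ for $\sigma\ge\sigma_2$. Hence
$$\int_1^x(\psi-\psi_0)\,dy=-\frac1{2\pi i}\int_{(\sigma_2)}\frac{F'}F(s)\frac{x^{s+1}}{s(s+1)}\,ds .$$
Since $(x\pm1)^{s+1}-x^{s+1}\ll x^{\sigma_2}\min(|s|,x)$, the averages of $\psi-\psi_0$ over $[x-1,x]$ and $[x,x+1]$ are $O(x^{\sigma_2}\log^2x)$. As $\psi$ is nondecreasing and $\psi_0$ is Lipschitz, (b) follows. ∎

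## 5. Proofs of Theorems 1 and 2

We begin with three remarks.

*The pole.* If $G$ is any measure with $\int_0^\infty|G[v]|e^{-v}\,dv<\infty$, then for a suitable constant $A$,
$$\big((\delta_0+ce^v\,dv)*G\big)[u]=Ae^u+G[u]-ce^u\int_u^\infty G[v]e^{-v}\,dv .\tag{14}$$

*The exponent $\beta$.* The positive measure $\nu_\beta=\exp^*(e^{\beta v}\,dv)$ has transform $e^{1/(s-\beta)}$ for $\sigma>\beta$. So if $G[u]\ll e^{\varepsilon u}$ for all $\varepsilon$, then $(\nu_\beta*G)[u]\ll e^{(\beta+\varepsilon)u}$ for all $\varepsilon$.

*Normalization.* Deleting a prime $p$ replaces $N(x)$ by $N(x)-N(x/p)$. Adding one replaces it by $\sum_{r\ge0}N(x/p^r)$. If $A>0$, then $\sum1/p=\infty$. So we can make $A<1$ by finitely many deletions, and then $A=1$ by one addition. This preserves the error terms in Theorems 1–3, the function $\mu$, and the zeros and singularities in $\sigma>0$. It therefore suffices to obtain some $A>0$.

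### Theorem 1 for $\alpha<1$

Apply Theorem 4 with $\sigma_0<\alpha$, any admissible sequence $(\gamma_j)$, and
$$\lambda_0(u)=\frac{e^u-e^{\alpha u}}u+e^{\beta u}.$$
Then
$$\zeta(s)=\frac{s-\alpha}{s-1}\,e^{1/(s-\beta)}F(s),\qquad \mathsf N=\big(\delta_0+(1-\alpha)e^v\,dv\big)*\nu_\beta*G .$$
By (a) and (14), $N(x)=Ax+O(x^{\beta+\varepsilon})$. We have $A>0$ because $F(1)\ne0$.

If $\beta>0$, then $F$ is holomorphic near $\beta$ and not identically zero. So $\zeta$ has an essential singularity at $\beta$, and the exponent $\beta$ is exact. If $\beta=0$, it is exact because $N$ has jumps of size at least $1$.

By (b), $\psi(x)=x-x^\alpha/\alpha+O(x^{\sigma_0})$. By (c) and the continuity of $\mu$, we have $\mu(1/2)=0$. ∎

### Theorem 2, and Theorem 1 for $\alpha=1$

Fix $\kappa\in[0,1]$ and $\beta\in[0,1/2)$. We use the function
$$1-\widehat\chi(z)=1-\frac{e^{-z}-e^{-2z}}z,\qquad\chi=1_{[1,2]},$$
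introduced in [DMV]. It vanishes at $z=0$. We have $\delta_0-\chi=\exp^*(-f)$, where $f=\sum_{m\ge1}\chi^{*m}/m$. Each $\chi^{*m}$ is supported in $[m,2m]$ and takes values in $[0,1]$. Hence $0\le f\le2$, and $f=0$ on $[0,1)$.

Let $\ell_1=10$ and $\ell_{j+1}=\ell_j^3$. Put $\gamma_j=e^{2\ell_j/\kappa}$ if $\kappa>0$, and $\gamma_j=e^{\ell_j^2}$ if $\kappa=0$. In both cases $\gamma_j\ge e^{2\ell_j}$ and $2\ell_j/\log\gamma_j\to\kappa$. Set
$$\rho_j=1-\frac2{\ell_j}+i\gamma_j,\qquad a_j(u)=\ell_j^{-1}\chi(u/\ell_j)e^{\rho_ju},\qquad\Theta(v)=vf(v)e^{-2v},$$
$$\lambda_0(u)=\frac{e^u-1}u+e^{\beta u}-\frac{2e^u}u\sum_j\Theta(u/\ell_j)\cos\gamma_ju .$$
Since $2\sum_j\Theta(u/\ell_j)\le4\sum_{l\ge1}le^{-2l}<3/4$, Theorem 4 applies. We take $\sigma_0=3/4$.

Write $\delta_0+c_j=(\delta_0-a_j)*(\delta_0-\overline{a_j})$. Let $V_j$ be the convolution of the first $j$ of these measures, and let $V=V_\infty$. Then
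$$\mathsf N=(\delta_0+e^v\,dv)*\nu_\beta*V*G .$$

**The integers.** The function $a_j*\overline{a_j}$ is supported in $[2\ell_j,4\ell_j]$, where it equals
$$\frac{e^{u\operatorname{Re}\rho_j}}{\ell_j^2\gamma_j}\sin\big(\gamma_j(\ell_j-|u-3\ell_j|)\big).$$
Hence $c_j(u)=\operatorname{Re}\big(w_j(u)e^{i\gamma_ju}\big)$, where $w_j$ is supported in $[\ell_j,4\ell_j]$ and, as a function on $\mathbb R$, has total variation
$$\ll e^{2\ell_j}+e^{4\ell_j}/\gamma_j\ll e^{2\ell_j}.$$
By (a),
$$\int_0^yG[v]e^{-i\gamma_jv}\,dv=\frac1{i\gamma_j}\int_{[0,y]}\big(e^{-i\gamma_jv}-e^{-i\gamma_jy}\big)\,dG(v)\ll\gamma_j^{\varepsilon-1}e^{\varepsilon y}.$$
Integrating by parts, we obtain for $u\ge\ell_j$
$$(c_j*G)[u]=\operatorname{Re}\Big(e^{i\gamma_ju}\int_0^uw_j(u-v)G[v]e^{-i\gamma_jv}\,dv\Big)\ll e^{2\ell_j}\gamma_j^{\varepsilon-1}e^{\varepsilon u}\le e^{3\varepsilon u}.$$
The left side vanishes for $u<\ell_j$.

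Now $V=\delta_0+\sum_jV_{j-1}*c_j$, and the measure $|V_{j-1}|$ has mass $\exp O(\ell_j^{1/3})$. Summing over $\ell_j\le u$ gives $(V*G)[u]\ll e^{4\varepsilon u}$. By (14),
$$N(x)=Ax+O_\varepsilon(x^{\beta+\varepsilon}).$$

**The zeta function.** For $0<\sigma\le1$,
$$\widehat\chi\big(\ell_j(s-\rho_j)\big)\ll e^{2\ell_j(1-\sigma)}\min\big(1,|t-\gamma_j|^{-1}\big).\tag{15}$$
This is $O(\gamma_j^{-\sigma})$ when $|t-\gamma_j|\ge\gamma_j/2$. For $\sigma>1$, the bound with $\sigma=1$ holds. Thus
$$\Phi(s)=\prod_j\big(1-\widehat\chi(\ell_j(s-\rho_j))\big)\big(1-\widehat\chi(\ell_j(s-\overline{\rho_j}))\big)$$
converges locally uniformly in $\sigma>0$, and
$$\zeta(s)=\frac s{s-1}\,e^{1/(s-\beta)}\,\Phi(s)F(s).$$
Since $|\widehat\chi(z)|<1$ for $\operatorname{Re}z>0$, we have $\Phi(1)\ne0$, so $A>0$. The exponent $\beta$ is exact as before. Each $\rho_j$ is a zero of $\zeta$, so this is a $[1,\beta]$-system.

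Fix $1/2<\sigma<1$. For a given $t$, at most one $j$ has $\big||t|-\gamma_j\big|<\gamma_j/2$. So (15) gives
$$|\Phi(\sigma+it)|\le|t|^{\kappa(1-\sigma)+o(1)}.$$
At $t=\gamma_j$, the factor containing $\rho_j$ has modulus $\asymp e^{2\ell_j(1-\sigma)}/\ell_j$ for large $j$. By (15), the product of the other factors tends to $1$. Together with (c), this shows that $\mu(\sigma)=\kappa(1-\sigma)$. By continuity the formula holds on $[1/2,1]$.

Taking $\kappa=0$ completes the proof of Theorem 1. Taking $\beta=0$ gives the first part of Theorem 2.

**The case $\kappa=1$, $\beta=0$.** Here $\operatorname{Re}\rho_j=1-4/\log\gamma_j$. The function $\mu$ is convex and at most $1$ on $(0,1]$, and it equals $1-\sigma$ on $[1/2,1]$. Hence it equals $1-\sigma$ on all of $(0,1]$.

It remains to prove the oscillation result. Take $m=\ell_j$. The function $\chi^{*m}$ is $1$-Lipschitz and has integral $1$ over $[m,2m]$. So $f\ge1/(2m^2)$ on a subinterval of $[m,2m]$ of length $1/m$. Consequently there is an interval $I\subset[\ell_j^2,2\ell_j^2]$, of length $1/\gamma_j=e^{-2\ell_j}$, on which
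$$\Theta(u/\ell_j)\ge e^{-5\ell_j},\qquad\cos\gamma_ju\ge1/2 .$$
On $I$, the terms $\Theta(u/\ell_l)$ vanish for $l>j$, and those with $l<j$ have sum $O(\exp(-\ell_j^{5/3}))$. So, for large $j$ and $u\in I$,
$$\frac d{du}\big(\psi_0(e^u)-e^u\big)=u\lambda_0(u)-e^u\le-\tfrac12e^{u-5\ell_j}.$$
At one endpoint $u=\log x$ of $I$ we therefore have
$$|\psi_0(x)-x|\gg xe^{-7\ell_j}\ge xe^{-7\sqrt{\log x}}.$$
By (b), the same holds for $\psi$. ∎

## 6. Proof of Theorem 3

The feedback of §4 may create zeros just to the right of $\sigma=1/2$. We now use a linear feedback, which creates none. Let
$$\lambda_0(u)=\frac{e^u-\frac12e^{u/2}}u\,1_{u\ge1},\qquad h_n=e^{-n/2}.$$
Put $k_n=\phi_n$ for $n\ge n_0$, and $k_n=0$ otherwise. Define $K$ as before, and define $\lambda$ by (9) with $\eta=-K\xi$.

For $u\in[m,m+1]$, inequality (1) gives $\|\eta(u)\|_4\ll e^{3m/4}$ and $\|\eta'(u)\|_4\ll e^{5m/4}$, uniformly in large $n_0$. By (6), $\mathbb E\sup_{[m,m+1]}|\eta|\ll e^{7m/8}$. We can therefore fix $n_0$ so that $\mathcal G=\{|\eta|\le\lambda_0\text{ everywhere}\}$ has positive probability. On $\mathcal G$,
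$$\pi-\lambda_0=\xi-K\xi .$$
Below, $C$ denotes constants that may change from line to line.

**Continuation without zeros.** Put
$$Y(s)=\int e^{-sw}\big(1-\widehat{k_{\lfloor w\rfloor}}(s)\big)\,d\xi(w).$$
For $\sigma>1/3$, the integrand is $O\big(e^{-\sigma w}\min(1,|s|e^{-w/2})\big)$. The integral over $[n,n+1)$ is entire in $s$ and has $L^2(\mathbb P)$ norm $O(|s|e^{-\sigma n})$. So $Y$ is almost surely holomorphic in $\sigma>1/3$.

The function $\widehat{\lambda_0}(s)+\frac12\widehat{\lambda_0}(2s)-\log\frac s{s-1}$ is the transform of a function that is $O(e^{u/4})$. Also $\log\zeta(s)=\sum_r\widehat\pi(rs)/r$, and the terms with $r\ge3$ have a bounded sum in $\sigma\ge2/5$. Hence, almost surely on $\mathcal G$,
$$\zeta(s)=\frac s{s-1}e^{Z(s)+O(1)},\qquad Z(s)=Y(s)+\tfrac12Y(2s)\qquad(\sigma\ge2/5),\tag{16}$$
where the $O(1)$ term is holomorphic. In particular, $\zeta$ has no zeros there. Let $A>0$ be its residue at $1$, and put $\Delta(u)=\mathsf N[u]-Ae^u$.

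**Averages of $\Delta$.** Let $L=\log(|t|+e^{10})$, and suppose $1/2-1/L\le\sigma\le2$. We have $\operatorname{Re}Z(s)=\int g_s\,d\xi$, where $g_s$ is deterministic and uniformly bounded, and
$$\int g_s^2\Lambda\,dw\ll\int_1^\infty e^{2w/L}\min(1,e^{2L-w})\frac{dw}w\ll\log L .$$
The standard exponential supermartingale $\exp\big(\int g_s\,d\pi-\int(e^{g_s}-1)\lambda\,dw\big)$ has expectation at most $1$. Therefore
$$\mathbb E|e^{Z(s)}|\le\exp\int(e^{g_s}-1-g_s)\Lambda\,dw\le L^C .$$

Let $\mathcal C$ be the curve $\sigma=1/2-1/L$. By (16) and Fubini's theorem, almost surely on $\mathcal G$,
$$\int_{\mathcal C}\frac{|\zeta(s)|}{|s|L^{C+2}}\,|ds|<\infty .$$
In the same way, the integrals of $|\zeta|$ along the horizontal segments from $\mathcal C$ to $\sigma=2$, at integer heights $\pm T$, are $o(T^2)$. We may thus move the contour in Perron's formula to $\mathcal C$. With $h=e^{-\sqrt u}$, this gives
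$$\begin{aligned}\frac1h\int_u^{u+h}\Delta(v)\,dv&=\frac1{2\pi i}\int_{\mathcal C}\zeta(s)e^{su}\frac{e^{sh}-1}{hs^2}\,ds\\&\ll e^{u/2}\sup_{L\ge10}L^{C+2}e^{-u/L}\min\big(1,e^{\sqrt u-L}\big)\ll e^{u/2-\sqrt u/3}.\end{aligned}\tag{17}$$
For the last step, treat $L\le2\sqrt u$ and $L>2\sqrt u$ separately.

**Increments of $\Delta$.** The measure $G=\exp^*(\Pi-\lambda-K\xi)$ equals $\exp^*(\Pi-\lambda_0)$ on $\mathcal G$. Placed on the axis $b=0$, it is the measure $M$ of §3 with
$$J_{r,w}=\delta_{rw}*\sum_{l=0}^r\frac{(-k_{\lfloor w\rfloor})^{*l}}{l!},\qquad\varpi_n=\exp^*k_n .$$

Write $\exp^*\lambda_0=(\delta_0+e^v\,dv)*\nu$, where $\nu=\exp^*\big(\lambda_0-(e^v-1)/v\big)$. The function in this exponent is bounded on $[0,1]$, and its modulus is at most $e^{v/2}/v$ for $v\ge1$. Young's inequality gives
$$\nu=\delta_0+O\big((1+v)e^{v/2}\big)\,dv .$$

Put $\widetilde G=G*\nu$. Let $I\subset[0,U]$ be an interval of length $h\le1$, where $U\ge1$. Then $\widetilde G(I)=\int_{[0,U]}\nu(I-a)\,dG(a)$, and $\nu(I-a)\ll1_I(a)+Uhe^{(U-a)/2}$. Proposition 5 yields
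$$\|\widetilde G(I)\|_4\ll U^C\big(e^{U/4}+h^{1/2}e^{U/2}\big).$$
In particular, $\|\widetilde G[v]\|_4\ll(1+v)^Ce^{v/2}$. By (14), almost surely on $\mathcal G$,
$$\Delta(u)=\widetilde G[u]-e^u\int_u^\infty\widetilde G[v]e^{-v}\,dv .$$
Use this formula to define $\Delta$ outside $\mathcal G$ too. For $u\ge1$ and $0<h\le1$ it gives
$$\|\Delta(u+h)-\Delta(u)\|_4\ll u^C\big(e^{u/4}+h^{1/2}e^{u/2}\big).$$

For $1\le2^l\le e^{2m/3}$, let $W_{m,l}$ be the largest absolute increment of $\Delta$ over a dyadic subinterval of $[m,m+2]$ of length $2^{-l}$. Then
$$\mathbb EW_{m,l}\ll2^{l/4}m^C\big(e^{m/4}+2^{-l/2}e^{m/2}\big)\ll m^Ce^{m/2}2^{-l/8}.$$
There are $O(m)$ values of $l$ for each $m$. So almost surely $W_{m,l}\ll m^{C+3}e^{m/2}2^{-l/8}$ for all $m$ and $l$.

An interval with endpoints in the finest of these grids is a union of dyadic intervals, at most two of each length. Therefore, between grid points at distance $O(e^{-\sqrt m})$, the function $\Delta$ changes by $O(m^{C+3}e^{m/2-\sqrt m/8})$. If $u_-\le u\le u_+$, where $u_\pm$ are neighbouring grid points, then on $\mathcal G$ the monotonicity of $N$ gives
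$$\Delta(u_-)-O(e^{m/3})\le\Delta(u)\le\Delta(u_+)+O(e^{m/3}).$$
So the oscillation of $\Delta$ on $[u,u+e^{-\sqrt u}]$ is $O(e^{u/2-\sqrt u/9})$. Together with (17), this proves
$$N(x)=Ax+O\big(x^{1/2}e^{-\frac19\sqrt{\log x}}\big).$$

Finally, $(s-1)\zeta(s)/s$ is zero-free and $O_\varepsilon(|s|)$ in $\sigma\ge1/2+\varepsilon$. The argument of Step 5 in §4 gives $\psi(x)=x+O_\varepsilon(x^{1/2+\varepsilon})$. Normalizing $A$ as in §5 completes the proof. ∎
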